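\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\Pf}{Pf}

\title{Pfaffians and involutions for continued fractions on hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hone proved that the continued fraction expansion of a function on a hyperelliptic
curve of genus $g$ defines an integrable symplectic map, and showed by computer
algebra that for $g=2$ the associated Hankel determinants $\Delta_n$ satisfy a
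Somos-8 relation. We give short, self-contained proofs of both theorems. The map is a
product of two involutions, each of which reverses the symplectic form. The ratio
$\Delta_{n+k}\Delta_{n-k}/\Delta_n^2$ is a Pfaffian in which only a corner of size
$g+1$ depends on $n$. This gives the Somos-8 relation without a computer, and the same
argument gives a Somos relation of order at most $2^{g+1}$ in every genus.

\medskip\noindent
{\bf Keywords:} J-fraction, Hankel determinant, Pfaffian, Somos sequence,
integrable map.
\end{abstract}

\section{Introduction}

A Somos-4 sequence is a solution of
\begin{equation}\label{s4}
\tau_{n+2}\tau_{n-2}=\alpha\,\tau_{n+1}\tau_{n-1}+\beta\,\tau_n^2 .
\end{equation}
Its terms are Laurent polynomials in the initial values \cite{fz}, and it corresponds
to an arithmetic progression of points on an elliptic curve \cite{honeblms,vdp}.
Xin \cite{xin} expressed the best known example, $1,1,2,3,7,23,59,\ldots$, by Hankel
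determinants, and Chang, Hu and Xin \cite{chx} did the same for general
$\alpha,\beta$. Van der Poorten obtained (\ref{s4}) from a continued fraction on a
quartic curve \cite{vdp}, and found a Somos-6 relation for a special family of sextic
curves \cite{vdp2}.

Hone \cite{hone} brought these approaches together for curves of any genus $g$. Besides
Hankel determinant formulae, which come from the classical theory of J-fractions, his
paper contains two main theorems. (We follow the numbering of the arXiv preprint.)

The first \cite[Theorems 3.1 and 6.2]{hone} says that one step of the continued
fraction is an integrable symplectic map in dimension $2g$. Its proof introduces six
bracket relations between the entries of a Lax matrix, finds the Casimirs, justifies
the Jacobi identity, and then calculates brackets between the transformed entries.
Related maps were treated by Kuznetsov and Vanhaecke \cite{kv}, using an $r$-matrix
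calculation, and by Hone, Roberts and Vanhaecke \cite{hrv}. The proof given here
replaces the bracket calculations by a single sum of residues. Its ingredients are
classical: the Jacobi--Mumford coordinates \cite{mumford}, which also appear in
\cite{hone}; the commutativity argument from separation of variables \cite{sklyanin};
and a factorization into involutions, as for the QRT maps \cite{qrt}.

The second \cite[Theorem 5.4]{hone} says that for $g=2$ the Hankel determinants satisfy
a Somos-8 relation whose coefficients are first integrals. Its proof is a computer
verification of identities between large polynomials in seven variables, and we know
of no other proof. Hone observed that the theorem, and its analogue for larger $g$,
would follow from conjectural formulae in terms of sigma or theta functions (cf.\
\cite{beh}). We do not use or prove those formulae. Instead we multiply the Hankel
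determinants of the forward and backward expansions, two series that were studied in
\cite{hone} and more recently by Chang and Liu \cite{cl}. The product is a Pfaffian, by
a confluent form of an identity of Okada \cite{okada,iotz} which takes only a few lines
to prove. The resulting formula is an elementary counterpart of the Pfaffian addition
theorem of Buchstaber, Enolskii and Leykin for hyperelliptic sigma functions \cite{bel},
which suggested the approach.

Section \ref{cfs} constructs the map and states the integrability theorem
(Theorem \ref{int}). Section \ref{hankels} contains the Pfaffian identity, and section
\ref{somos} deduces the Somos relations (Theorem \ref{somosthm}), with details for
$g=1$ and $g=2$. Theorem \ref{int} is proved in section \ref{poisson}, which can be read
directly after section \ref{cfs}. No result from the works above is assumed, and the
curve is allowed to be singular.

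\section{Continued fractions and the nonlinear map}\label{cfs}

Fix $g\geq1$, a polynomial $A(X)=X^{g+1}+O(X^{g-1})$ and a constant $u\in\C$. We consider
the curves
\begin{equation}\label{curve}
Y^2=F(X)=A(X)^2+4uX^g+4H(X),\qquad H(X)=\sum_{j=0}^{g-1}H_jX^j .
\end{equation}
The phase space $\M\cong\C^{2g}$ consists of all pairs of polynomials
$$
P=A+\sum_{j=0}^{g-1}\pi^{(j)}X^j,\qquad U=X^g+\sum_{j=0}^{g-1}\rho^{(j)}X^j ,
$$
and we write $\pi^{(g-1)}=2d$ and $\rho^{(g-1)}=-v$. Each pair determines exactly one
curve (\ref{curve}) for which $U$ divides $P^2-F$: take $4H$ to be the remainder of
$P^2-A^2-4uX^g$ on division by $U$. Thus $H_0,\ldots,H_{g-1}$ are polynomial functions on
$\M$. Since $P^2-F=4dX^{2g}+O(X^{2g-1})$, when $d\neq0$ we have
\begin{equation}\label{factor}
P^2-F=4d\,UU^*
\end{equation}
with $U^*$ monic of degree $g$.

Now define
$$
\iota_1(P,U)=\big(2(X+v)U-P,\;U\big),\qquad \iota_2(P,U)=(P,U^*).
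$$
The first map takes values in $\M$ because $(X+v)U=X^{g+1}+O(X^{g-1})$. Both maps preserve
the condition $U\mid P^2-F$, so they leave $F$ unchanged, and it follows that both are
involutions. Hence
$$
\varphi=\iota_2\circ\iota_1
$$
is a birational map of $\M$ with first integrals $H_0,\ldots,H_{g-1}$.

Write $(P_n,U_n)=\varphi^n(P_0,U_0)$, and let $d_n,v_n$ be the corresponding values of
$d,v$. Call an orbit \emph{regular} if it is defined, with $d_n\neq0$, for all $n\in\Z$.
This excludes only countably many hypersurfaces, so the points with regular orbits are
dense in $\M$. On a regular orbit,
\begin{equation}\label{orbit}
P_{n+1}+P_n=2(X+v_n)U_n,\qquad P_n^2-F=4d_nU_nU_{n-1}.
\end{equation}

To obtain the continued fraction, regard $Y=A+O(X^{-1})$ as a Laurent series in $X^{-1}$
and put
\begin{equation}\label{gpm}
G_n^+=\frac{2d_nU_n}{P_n+Y}=\frac{P_n-Y}{2U_{n-1}},\qquad
G_n^-=\frac{2d_nU_{n-1}}{P_n+Y}=\frac{P_n-Y}{2U_n}.
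\end{equation}
Both series begin with $d_nX^{-1}$, and the first equation in (\ref{orbit}) gives
\begin{equation}\label{jfrac}
G_n^+=\frac{d_n}{X+v_n-G_{n+1}^+},\qquad
G_n^-=\frac{d_n}{X+v_{n-1}-G_{n-1}^-}.
\end{equation}
So $G_n^+$ and $G_n^-$ are J-fractions that run forwards and backwards along the orbit.

The notation of \cite{hone} is recovered by choosing $u_0\neq0$ and setting
$u_nu_{n-1}=-4d_n$, $Q_n=u_nU_n$ and $Y_n=(Y+P_n)/Q_n$. Then $F=P_n^2+Q_nQ_{n-1}$, and the
first equation in (\ref{jfrac}) reads
$$
Y_n=\frac{2(X+v_n)}{u_n}+\frac1{Y_{n+1}} .
$$
This is the continued fraction expansion of $Y_0$, and $\varphi$ is the map of the same
name in \cite{hone}. The conjugate map
$\hat\varphi:(P_n,U_{n-1})\mapsto(P_{n+1},U_n)$ considered there is $\iota_1\circ\iota_2$.

\begin{thm}\label{int}
For every $g\geq 1$, the maps $\varphi$ and $\hat\varphi$ are integrable symplectic maps in
dimension $2g$. That is, they preserve a symplectic form on $\M$, and the first integrals
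$H_0,\ldots,H_{g-1}$ are functionally independent and in involution.
\end{thm}

The proof is in section \ref{poisson}.

\section{Hankel determinants and Pfaffians}\label{hankels}

We identify a power series $K(x,z)=\sum_{i,j\geq0}K_{ij}x^iz^j$ with its matrix of
coefficients, and write
$$
\det\nolimits_kK=\det(K_{ij})_{0\leq i,j<k},\qquad
\Pf_kK=\Pf(K_{ij})_{0\leq i,j<2k},
$$
the latter when $K$ is skew-symmetric. Both are $1$ for $k=0$. Multiplying $K$ by a constant
$c$ multiplies both by $c^k$. Multiplying $K$ by $e(x)e(z)$, where $e$ is a power series with
$e(0)=1$, changes neither, because it replaces the matrix $K$ by $LKL^T$ with $L$ lower
unitriangular.

For a series $a=\sum_{j\geq0}s_jx^{j+1}$ in $x=X^{-1}$, the Hankel matrix and the Hankel
determinants are
$$
B_a=\frac{a(x)-a(z)}{x-z}=\sum_{i,j\geq0}s_{i+j}x^iz^j,\qquad
\Delta_k(a)=\det\nolimits_kB_a .
$$
If $s_0\neq0$ then we can write $s_0/a=x^{-1}+v-\tilde a$, with $v$ constant and
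$\tilde a(0)=0$. Subtracting the values of this equation at $x$ and at $z$ gives
\begin{equation}\label{step}
B_a=s_0\,e(x)e(z)\,\big(1+xzB_{\tilde a}\big),\qquad e=\frac{a}{s_0x}=1-vx+\cdots .
\end{equation}
Hence
\begin{equation}\label{detstep}
\Delta_k(a)=s_0^k\,\Delta_{k-1}(\tilde a),
\end{equation}
and applying this repeatedly to (\ref{jfrac}) yields the classical product formula
(cf.\ \cite{wall})
\begin{equation}\label{prod}
\Delta_k(G_n^\pm)=\prod_{j=0}^{k-1}d_{n\pm j}^{\,k-j}.
\end{equation}

The Hankel determinants studied in \cite{hone} are $\Delta_n=\Delta_n(G)$, where $G$ is
$Y_0$ minus its polynomial part. On a regular orbit $G=1/Y_1=-2G_1^+/u_0$, so
\begin{equation}\label{delta}
\Delta_n=(-2/u_0)^n\,d_1^{\,n}d_2^{\,n-1}\cdots d_n .
\end{equation}

The same step (\ref{step}) evaluates the product of two Hankel determinants.

\begin{lem}\label{pflem}
For all $a,b\in x\C[[x]]$ and $k\geq0$,
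$$
\Pf_k\big((z-x)B_aB_b\big)=\Delta_k(a)\,\Delta_k(b).
$$
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Both sides are polynomials in the
coefficients, homogeneous of degree $k$ in each of $a$ and $b$, so we may assume that both
series begin with $x$. By (\ref{step}), the left-hand side is then $\Pf_k$ of
$$
(z-x)(1+xzB_{\tilde a})(1+xzB_{\tilde b})
=z\,h(x)-x\,h(z)+x^2z^2\,(z-x)B_{\tilde a}B_{\tilde b},
$$
where $h=1-x(\tilde a+\tilde b)$. At $x=0$ this series equals $z$, so row $0$ of its matrix is
$(0,1,0,0,\ldots)$. Expanding the Pfaffian along that row deletes the rows and columns numbered
$0$ and $1$, which leaves $\Pf_{k-1}\big((z-x)B_{\tilde a}B_{\tilde b}\big)$. The inductive
hypothesis and (\ref{detstep}) complete the proof.
\end{proof}

\begin{remark}
Lemma \ref{pflem} is the confluent case of Okada's evaluation of
$\Pf\big((a_j-a_i)(b_j-b_i)/(x_j-x_i)\big)$; see \cite[Theorem 4.7]{okada} and \cite{iotz}.
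\end{remark}

\begin{remark}
The determinant formulae in \cite[Theorem 4.1]{hone} can also be read off here. Equation
(\ref{delta}) gives $d_n=\Delta_n\Delta_{n-2}/\Delta_{n-1}^2$ for $n\geq2$. Let $\Delta_k^*$ be
obtained from $\Delta_k$ by replacing the last column by the next column of the Hankel matrix,
with $\Delta_0^*=0$. Then (\ref{step}) gives
$\Delta_k^*(a)=s_0^k\big(\Delta_{k-1}^*(\tilde a)-v\Delta_{k-1}(\tilde a)\big)$, and so
$\Delta_n^*/\Delta_n=-(v_1+\cdots+v_n)$.
\end{remark}

\section{Somos relations}\label{somos}

On a regular orbit, comparing exponents in (\ref{delta}) shows that for $n\geq k\geq0$
\begin{equation}\label{tk}
\frac{\Delta_{n+k}\Delta_{n-k}}{\Delta_n^2}=T_k(n+1),\qquad\text{where}\quad
T_k(n)=\prod_{|j|<k}d_{n+j}^{\,k-|j|}.
\end{equation}
A Somos relation is therefore a linear relation between the sequences $T_0,T_1,T_2,\ldots$.
Put
$$
y(x)=x^{g+1}Y=\sum_{l\geq0}y_lx^l,\qquad y_0=1 .
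$$
Each $y_l$ lies in the ring $\mathcal R$ of polynomials over $\Q$ in $u$, the $H_j$ and the
coefficients of $A$. The elements of $\mathcal R$ depend only on the curve, so they are constant
along orbits.

\begin{propn}\label{pfprop}
On a regular orbit, for each $n\in\Z$ there is an infinite skew-symmetric matrix $W=W(n)$ such that
$T_k(n)=\Pf_kW$ for all $k\geq 0$, and
\begin{equation}\label{wij}
W_{ij}=-\frac12\sum_{l=0}^{i}y_l\,y_{i+j+1-l}\qquad\text{whenever } j>g .
\end{equation}
In particular, only the entries with $i,j\leq g$ can depend on $n$.
\end{propn}

\begin{proof}
Let $p,q,r$ be $x^{g+1}$ times $P_n,U_n,U_{n-1}$ respectively. These are polynomials in $x$ of
degree at most $g+1$. Set $e=(p+y)/2$, so that $e(0)=1$, and define
$$
W=d_n^{-1}\,e(x)e(z)\,(z-x)B_{G_n^+}B_{G_n^-}.
$$
By Lemma \ref{pflem} and (\ref{prod}),
$\Pf_kW=d_n^{-k}\Delta_k(G_n^+)\Delta_k(G_n^-)=T_k(n)$. From (\ref{gpm}) we have
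$$
eG_n^+=d_nq,\qquad eG_n^-=d_nr,\qquad eG_n^+G_n^-=\tfrac12d_n(p-y),
$$
and so, multiplying out,
\begin{align*}
(z-x)W&=d_n^{-1}e(x)e(z)\big(G_n^+(x)-G_n^+(z)\big)\big(G_n^-(x)-G_n^-(z)\big)\\
&=\tfrac12p(x)p(z)-d_n\big(q(x)r(z)+r(x)q(z)\big)-\tfrac12y(x)y(z).
\end{align*}
For $j>g$, only the last term contributes to the coefficient of $x^iz^{j+1}$. Thus
$W_{ij}-W_{i-1,j+1}=-\frac12y_iy_{j+1}$, where $W_{-1,j+1}=0$, and this telescopes to (\ref{wij}).
\end{proof}

For $g=2$ the Somos-8 relation is now visible. Up to skew-symmetry, the only entries that depend
on $n$ are $W_{01},W_{02},W_{12}$, and no term of a Pfaffian contains two of them. So the five
sequences $T_0,\ldots,T_4$ lie in the span of the four sequences $1,W_{01},W_{02},W_{12}$. The
count in general is as follows.

\begin{thm}\label{somosthm}
Let $N=2^g$. There are $\beta_0,\ldots,\beta_N\in\mathcal R$, not all zero, such that for all
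initial data
\begin{equation}\label{rel}
\sum_{k=0}^{N}\beta_k\,\Delta_{n+k}\Delta_{n-k}=0\qquad\text{for all } n\geq N .
\end{equation}
For $g=2$ this is a Somos-8 recurrence whose coefficients are first integrals of $\varphi$, and
none of the five coefficients is the zero polynomial.
\end{thm}

\begin{proof}
On a regular orbit write $W(n)=K(n)+C$, where $K(n)$ consists of the entries with $i,j\leq g$. By
(\ref{wij}), $C$ is a fixed matrix over $\mathcal R$. Expand $\Pf_k(K(n)+C)$ as a sum over perfect
matchings, and group the terms according to the set $I$ of indices that are matched by factors from
$K(n)$. This gives
\begin{equation}\label{expand}
T_k(n)=\sum_I c_{k,I}\,\Pf K(n)_I ,
\end{equation}
where $I$ runs over the subsets of $\{0,\ldots,g\}$ of even size, and a subscript denotes a principal
submatrix. Here $c_{k,I}=\pm\Pf C_{\{0,\ldots,2k-1\}\setminus I}$ if $I\subseteq\{0,\ldots,2k-1\}$,
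and $c_{k,I}=0$ otherwise.

There are $N$ such subsets $I$. The $N+1$ vectors $(c_{k,I})_I\in\mathcal R^N$ with $0\leq k\leq N$
therefore satisfy a non-trivial linear relation, with coefficients $\beta_k\in\mathcal R$. By
(\ref{expand}) and (\ref{tk}), this proves (\ref{rel}) on regular orbits. For each $n$, the left-hand
side of (\ref{rel}) is a polynomial function of $(P_0,U_0)$, so by density it vanishes everywhere.

For $g=2$, Example \ref{ex2} below gives a curve at which the $5\times4$ matrix $(c_{k,I})$ has rank
$4$, and the relation between its rows involves all five of them. So its five maximal minors are
non-zero elements of $\mathcal R$. By Cramer's rule, the $\beta_k$ are proportional to these minors,
taken with alternating signs.
\end{proof}

\begin{remark}
At a special curve where all the $\beta_k$ happen to vanish, the same count over $\C$ still gives a
non-trivial relation (\ref{rel}), common to all the regular orbits on that curve.
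\end{remark}

\begin{exa}
{\bf Genus one.} With $A=X^2+f$ we have $W_{01}=T_1(n)=d_n$, and (\ref{wij}) gives $W_{02}=-u$,
$W_{03}=W_{12}=-H_0$, $W_{13}=fu$ and $W_{23}=u^2$. Hence
$$
T_2=W_{01}W_{23}-W_{02}W_{13}+W_{03}W_{12}=u^2T_1+fu^2+H_0^2 ,
$$
which is (\ref{s4}) with $\alpha=u^2$ and $\beta=fu^2+H_0^2$.
\end{exa}

\begin{exa}\label{ex2}
{\bf Genus two.} Write $(\xi,\eta,\zeta)=(W_{01},W_{02},W_{12})$, and take the curve
$$
Y^2=(X^3-5X-1)^2-4(X^2+2X+3)
$$
used for illustration in \cite{hone}. By (\ref{wij}), the entries $W_{ij}$ with $i<j$ and
$3\leq j\leq 7$ are
$$
\begin{array}{c|rrrrrrr}
 &i=0&1&2&3&4&5&6\\ \hline
j=3&1&2&3\\
j=4&2&8&1&1\\
j=5&8&11&3&4&4\\
j=6&11&43&12&20&32&64\\
j=7&43&67&31&54&108&176&121
\end{array}
$$
Expanding the Pfaffians gives
\begin{gather*}
T_0=1,\qquad T_1=\xi,\qquad T_2=3\xi-2\eta+\zeta,\\
T_3=109+11\xi+13\eta+4\zeta,\qquad T_4=1718+4915\xi+461\eta-436\zeta .
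\end{gather*}
The first four expressions are linearly independent, and
$$
7\,T_4+137\,T_3+2504\,T_2-43424\,T_1-26959\,T_0=0 .
$$
This agrees with the Somos-8 relation in \cite[Example 5.1]{hone}.
\end{exa}

\begin{remark}
For $g=2$ and $u=0$, formula (\ref{wij}) gives $W_{03}=W_{34}=W_{35}=0$. Then $\zeta$ is absent from
$T_0,\ldots,T_3$, so these four sequences are already dependent. This accounts for van der Poorten's
Somos-6 relation \cite{vdp2}.
\end{remark}

\section{Symplectic structure and integrability}\label{poisson}

For a polynomial in $X$ whose coefficients are functions on $\M$, let $\delta$ denote the exterior
derivative applied to the coefficients. Since $A$ and $u$ are fixed,
$$
\delta P=\sum_{j=0}^{g-1}X^j\,\rd\pi^{(j)}\qquad\text{and}\qquad
\delta F=4\sum_{j=0}^{g-1}X^j\,\rd H_j
$$
both have degree at most $g-1$ in $X$.

\begin{proof}[Proof of Theorem \ref{int}]
All the identities to be proved are between rational objects on $\M$, so we may check them on the
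Zariski open set where $S=P^2-F$ has $2g$ distinct roots. This set is not empty: take any $P$ with
$d\neq0$, let $H$ be a generic constant, and let $U$ be a monic factor of $S$ of degree $g$. Working
locally and using (\ref{factor}), let $\lambda_1,\ldots,\lambda_g$ be the roots of $U$, let
$\lambda_{g+1},\ldots,\lambda_{2g}$ be those of $U^*$, and put $\mu_i=P(\lambda_i)$.

\smallskip\noindent
\emph{The symplectic form.} Define
\begin{equation}\label{omega}
\omega=\frac12\sum_{i=1}^g\rd\mu_i\wedge\rd\lambda_i .
\end{equation}
To see that this extends to a symplectic form on all of $\M$, let
$m_j=\sum_{i=1}^g\lambda_i^j\mu_i/U'(\lambda_i)$, which is the coefficient of $X^{-j-1}$ in the
expansion of $P/U$ at infinity. For $0\leq j<g$, it equals $\pi^{(g-1-j)}$ plus a polynomial in the
coefficients of $U$ and the higher coefficients of $P$. So the $\rho^{(j)}$ and $m_j$ are global
coordinates on $\M$. Since $\rd\lambda_i=-\delta U(\lambda_i)/U'(\lambda_i)$, we have
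$\sum_{i=1}^g\mu_i\,\rd\lambda_i=-\sum_{j<g}m_j\,\rd\rho^{(j)}$, and therefore
$\omega=\frac12\sum_{j<g}\rd\rho^{(j)}\wedge\rd m_j$.

\smallskip\noindent
\emph{Invariance.} For $i\leq g$, the involution $\iota_1$ sends $(\lambda_i,\mu_i)$ to
$(\lambda_i,-\mu_i)$, so $\iota_1^*\omega=-\omega$. The involution $\iota_2$ keeps $P$ and exchanges the
two sets of roots. For $i\leq 2g$, differentiating $\mu_i=P(\lambda_i)$ and $S(\lambda_i)=0$ gives
$$
\rd\mu_i=\delta P(\lambda_i)+P'(\lambda_i)\,\rd\lambda_i,\qquad
S'(\lambda_i)\,\rd\lambda_i=\delta F(\lambda_i)-2\mu_i\,\delta P(\lambda_i).
$$
Hence
$$
2(\omega+\iota_2^*\omega)=\sum_{i=1}^{2g}\delta P(\lambda_i)\wedge\rd\lambda_i
=\sum_{i=1}^{2g}\frac{\delta P(\lambda_i)\wedge\delta F(\lambda_i)}{S'(\lambda_i)} .
$$
This is the sum of the residues of $(\delta P\wedge\delta F)/S$ at all its finite poles in $X$. The
numerator has degree at most $2g-2$ and the denominator has degree $2g$, so the sum is zero. Thus
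$\iota_2^*\omega=-\omega$ as well, and both $\varphi$ and $\hat\varphi$ preserve $\omega$.

\smallskip\noindent
\emph{The first integrals.} Differentiating $\mu_i^2=F(\lambda_i)$ gives
$$
4\sum_{j=0}^{g-1}\lambda_i^j\,\rd H_j=2\mu_i\,\rd\mu_i-F'(\lambda_i)\,\rd\lambda_i,\qquad i=1,\ldots,g .
$$
The $i$th one-form on the right is a combination of $\rd\lambda_i$ and $\rd\mu_i$ alone. By
(\ref{omega}), the Poisson tensor therefore vanishes on each pair of these $g$ forms, and they are
linearly independent wherever $\mu_1\cdots\mu_g\neq0$. The Vandermonde matrix $(\lambda_i^j)$ is
invertible, so both statements also hold for $\rd H_0,\ldots,\rd H_{g-1}$. That is, $\{H_j,H_k\}=0$ for
all $j,k$, and the $H_j$ are functionally independent.
\end{proof}

\begin{remark}
The form (\ref{omega}) gives the same Poisson structure as in \cite{hone}. When $A$ and $u$ are allowed
to vary, the matrices
$$
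\begin{pmatrix}P&U\\ (F-P^2)/U&-P\end{pmatrix}
$$
make up the space of Lax matrices in \cite[Theorem 6.2]{hone}. The bracket used there has $u$ and the
coefficients of $A$ as Casimirs, and its only non-zero brackets between the $\lambda_i,\mu_i$ with
$i\leq g$ are $\{\mu_i,\lambda_i\}=2$. So the proof above also shows that $\hat\varphi$ is an integrable
Poisson map on that space.
\end{remark}

\end{document}
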